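\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\uarg}{\,\cdot\,}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of sub-geometric convergence rates]{A short proof of
quantitative convergence rates for sub-geometric Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov chain, inhomogeneous, drift condition, sub-geometric ergodicity}
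\subjclass[2020]{Primary 60J05; secondary 60J22}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Andrieu, Fort and
Vihola on the convergence of sub-geometric, possibly inhomogeneous, Markov
chains. An affine change of the drift function and an induction based on
Jensen's inequality replace the time-dependent drift functions and the analysis
of returns to the small set. The assumptions and the rate are unchanged. The
constant is obtained from one scalar inequality and is no larger than the
original one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Drift and minorisation conditions are a standard route to convergence rates for
Markov chains. When a whole family of kernels has to be controlled at once, as
in adaptive or pseudo-marginal Markov chain Monte Carlo, one also needs to know
how the bounds depend on the constants in these conditions. For sub-geometric
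chains, Andrieu, Fort and Vihola \cite[Theorem 3]{afv} proved a bound of the
form
\begin{equation}
  \sum_{n\ge0} r(n)\,|P_1\cdots P_nf(x)-P_1\cdots P_nf(x')|
  \le c\,\big(V(x)+V(x')-1\big)
  \label{eq:prototype}
\end{equation}
with an explicit constant $c$. The purpose of this note is to give a simpler
proof of their theorem, including the value of the constant.

We first fix notation and recall how such bounds have been obtained. For kernels
$K_1,K_2,\ldots$ we write $K_kf(z)\defeq\int K_k(z,\ud y)f(y)$ and
$K^{(n)}\defeq K_1\cdots K_n$, where $K^{(0)}$ is the identity. A non-negative
kernel $K$ is sub-Markov if $K1\le 1$. The indicator of a set $C$ is $\ind_C$,
and $s_+\defeq\max\{s,0\}$.

The proof in \cite{afv} has two main stages. The first controls the time that two
copies of the chain need to reach the small set together. It relies on the work
of Douc, Fort, Moulines and Soulier \cite[Proposition 2.1]{dfms}, who turn a
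concave drift condition into a sequence of time-dependent drift conditions of
the kind used by Tuominen and Tweedie \cite{tt}. The second stage follows the
pair through its successive returns to the small set until it couples. Douc,
Moulines and Soulier \cite{dms-short} had earlier given a short proof of explicit
bounds of the type \eqref{eq:prototype} for homogeneous chains. It has the same
two stages, with the first quoted from \cite{dms}.

Hairer and Mattingly \cite{hm} showed that return times can be avoided in the
geometric case, by adding a suitable constant to the drift function. Ca\~nizo and
Mischler \cite{cm} carried this idea over to homogeneous sub-geometric chains.
Their basic estimate \cite[Section 4.1]{cm} corresponds to \eqref{eq:prototype}
with $r\equiv1$, and they obtain decay rates from it by interpolation arguments.

We also add a constant to the drift function, and we use the standard coupling
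\cite{dmr,dms,afv} and interpolation by Young functions \cite{dfms}. Two
observations then replace the two stages above. First, a large enough multiple of
the shifted function satisfies the concave drift inequality \emph{with no
exceptional set} for the pair killed at coupling, and nothing is lost in the
rate. Second, Jensen's inequality shows that the sum to be bounded satisfies the
reverse inequality, so the two can be compared by induction (Lemma
\ref{lem:comparison}). The conclusion of that lemma is a version of the moment
bound for return times in \cite{dfms}, but we have not seen this proof of it
elsewhere. The nearest argument we know is the last step of \cite{dms-short},
where the expected rate at the coupling time is bounded by an affine function of
the expected cumulated rate.

The result is stated as Theorem \ref{thm:main} in Section \ref{sec:main}, and
Section \ref{sec:poly} evaluates its constant for polynomial drifts. Section
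\ref{sec:coupling} introduces the killed coupling, and Section \ref{sec:proof}
completes the proof. No result from the works cited above is assumed.

\section{Explicit rate of convergence from a scalar inequality}
\label{sec:main}

The assumptions are exactly those of \cite{afv}.

\begin{condition}
\label{cond:drift}
The Markov kernels $(P_k)_{k\ge1}$ on a measurable space $\X$ satisfy, for every
$k\ge1$,
\begin{gather*}
  P_kV\le V-\phi\circ V+b_V\ind_C,
  \qquad
  P_k(x,\uarg)\ge\epsilon_\nu\nu_k(\uarg)\quad\text{for }x\in C,\\
  \inf_{x\notin C}\phi\circ V(x)\ge \frac{b_V}{1-\epsilon_b},
  \qquad
  \sup_{x\in C}V(x)\le c_V.
\end{gather*}
Here $C\subset\X$ and $V:\X\to[1,\infty)$ are measurable, the $\nu_k$ are
probability measures, $\epsilon_\nu,\epsilon_b\in(0,1)$ and $b_V,c_V<\infty$. The
function $\phi:[1,\infty)\to(0,\infty)$ is concave, non-decreasing and
differentiable, and $\phi'(t)\to0$ as $t\to\infty$.
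\end{condition}

Since $P_kV\ge\inf V$, the drift inequality gives
$\phi(1)\le V(x)-\inf V+b_V\ind_C(x)$. Taking $V(x)$ close to $\inf V$ shows that
$C$ is not empty and that
\begin{equation}
  b_V\ge\phi(1),\qquad c_V\ge1.
  \label{eq:trivial}
\end{equation}

\begin{definition}
A pair of Young functions consists of two non-decreasing maps
$\Psi_1,\Psi_2:[1,\infty)\to(0,\infty)$ with $\Psi_1(s)\Psi_2(t)\le s+t$ whenever
$s,t\ge1$. The rate associated with Condition \ref{cond:drift} is
\[
  r(t)\defeq\frac{\phi\circ H_\phi^{-1}(\epsilon_bt)}{\phi(1)}\quad(t\ge0),
  \qquad\text{where}\qquad
  H_\phi(v)\defeq\int_1^v\frac{\ud s}{\phi(s)}.
\]
\end{definition}

The rate is well defined because $\phi$ grows at most linearly, so that $H_\phi$
maps $[1,\infty)$ onto $[0,\infty)$. It is non-decreasing, and $r(0)=1$.

\begin{theorem}
\label{thm:main}
Let Condition \ref{cond:drift} hold.
\begin{enumerate}[\upshape(i)]
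\item Let $A\ge1$ be any number such that
\begin{equation}
  \phi\Big(1+\frac{2b_V}{\epsilon_\nu}A\Big)\le 2A\,\phi(1).
  \label{eq:A}
\end{equation}
Let $\Psi_1,\Psi_2$ be Young functions and
$W\defeq\Psi_2\big(\phi\circ V/\phi(1)\big)$. If $f:\X\to\R$ is measurable and
$\|f\|_W\defeq\sup|f|/W<\infty$, then for all $x,x'\in\X$,
\begin{equation}
  \sum_{n\ge0}\Psi_1\big(r(n)\big)\,|P^{(n)}f(x)-P^{(n)}f(x')|
  \le c_A\big(V(x)+V(x')-1\big)\|f\|_W,
  \label{eq:main}
\end{equation}
where
\[
  c_A\defeq\frac{2A+1}{\epsilon_b\phi(1)}
  \max\Big\{1,\frac{2b_V}{\epsilon_\nu}\Big\}.
\]
\item One may take $A=\epsilon_\nu c_*r(1)$, and then
\[
  c_A\le c\defeq\frac{2}{\epsilon_b\phi(1)}\bigg[2+\frac{\bar b}{\epsilon_\nu}
  +c_*\bar b\,r(1)\Big(1+\frac{r(1)}{\epsilon_b\phi(1)}\Big)\bigg]<\infty,
\]
where
\begin{align*}
  \bar b&\defeq 2b_V+\epsilon_b\phi(1),
  &c_*&\defeq\sum_{j=1}^\infty(1-\epsilon_\nu)^{j-1}
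       \prod_{k=1}^{j-1}(1+\delta_kM_1),\\
  \delta_k&\defeq\epsilon_b(\phi'\circ H_\phi^{-1})(\epsilon_bk),
  &M_1&\defeq r(1)\bigg[1+\frac{2r(1)}{\epsilon_b\phi(1)}
       \Big(\frac{b_V+c_V}{1-\epsilon_\nu}-1\Big)\bigg].
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The two parts play different roles.
\begin{enumerate}[(a)]
\item Every large $A$ satisfies \eqref{eq:A}, because $\phi(t)/t\to0$. Part (i)
alone therefore gives a finite, computable constant, which does not involve
$c_V$.
\item The number $c$ is the constant of \cite[Theorem 3]{afv}, so (i) and (ii)
together contain that theorem in full. Part (ii) is a calculus estimate, needed
only to compare the two constants.
\end{enumerate}
\end{remark}

\section{The constant for polynomially ergodic chains}
\label{sec:poly}

When $\phi$ is a power, \eqref{eq:A} has a solution in closed form.

\begin{corollary}
Let Condition \ref{cond:drift} hold with $\phi(v)=\beta v^\alpha$, where $\beta>0$
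and $\alpha\in[0,1)$. If $\xi\in[0,1]$ and $f$ is measurable with
$|f|\le V^{\alpha(1-\xi)}$, then
\begin{multline*}
  \sum_{n\ge0}\big(1+\epsilon_b\beta(1-\alpha)n\big)^{\frac{\xi\alpha}{1-\alpha}}
  |P^{(n)}f(x)-P^{(n)}f(x')|\\
  \le\frac{3}{\epsilon_b\beta}
  \Big(1+\frac{2b_V}{\epsilon_\nu}\Big)^{\frac1{1-\alpha}}
  \big(V(x)+V(x')-1\big).
\end{multline*}
\end{corollary}

\begin{proof}
Here $r(n)=(1+\epsilon_b\beta(1-\alpha)n)^{\alpha/(1-\alpha)}$. Put
$\gamma\defeq1+2b_V/\epsilon_\nu$ and $A\defeq\gamma^{\alpha/(1-\alpha)}$. The left
side of \eqref{eq:A} is at most $\beta(\gamma A)^\alpha=\beta A$, so Theorem
\ref{thm:main}(i) applies. Take $\Psi_1(s)=s^\xi$ and $\Psi_2(t)=t^{1-\xi}$.
\end{proof}

\section{Definitions: Killed coupling and bivariate drift}
\label{sec:coupling}

From now on Condition \ref{cond:drift} is in force. We normalise it by setting
\[
  a\defeq\epsilon_b\phi(1),\qquad
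  B\defeq\frac{2b_V}{a\epsilon_\nu},\qquad
  U\defeq\frac{V-1}{a},\qquad
  \psi(y)\defeq\frac{\phi(1+ay)}{\phi(1)}\quad(y\ge0).
\]
Then $\psi\circ U=\phi\circ V/\phi(1)$, and \eqref{eq:A} reads $\psi(AB)\le2A$. The
function $R(t)\defeq(H_\phi^{-1}(\epsilon_bt)-1)/a$ satisfies
\begin{equation}
  R(0)=0,\qquad R'=r=\psi\circ R.
  \label{eq:ode}
\end{equation}
As $\psi$ is concave and $\psi(0)=1$, for $y,u\ge0$ and $\lambda\ge1$ we have
\begin{equation}
  \psi(y+\lambda u)-\psi(y)\le\psi(\lambda u)-1\le\lambda\big(\psi(u)-1\big).
  \label{eq:concave}
\end{equation}

\begin{definition}[Killed coupling]
For $x\in C$ let
$Q_k(x,\uarg)\defeq(P_k(x,\uarg)-\epsilon_\nu\nu_k)/(1-\epsilon_\nu)$. The
sub-Markov kernels $K_k$ on $\X^2$ are
\[
  K_k(x,x';\uarg)\defeq
  \begin{cases}
    (1-\epsilon_\nu)\,Q_k(x,\uarg)\otimes Q_k(x',\uarg),&(x,x')\in C\times C,\\
    P_k(x,\uarg)\otimes P_k(x',\uarg),&\text{otherwise.}
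  \end{cases}
\]
We also write $\Delta f(x,x')\defeq f(x)-f(x')$ and
\[
  L(x,x')\defeq U(x)+U(x')+B,\qquad
  g(x,x')\defeq\psi\circ U(x)+\psi\circ U(x').
\]
\end{definition}

The constant $B$ is chosen so that the mass lost on $C\times C$ cancels the terms
$b_V$ in the drift there.

\begin{lemma}
\label{lem:coupling}
For all $n\ge0$ and $k\ge1$,
\begin{enumerate}[\upshape(i)]
\item $\Delta P^{(n)}f=K^{(n)}\Delta f$ if $f$ is measurable and $f/V$ is bounded;
\item $K_kL\le L-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi\defeq\ind_{C\times C}(x,x')$. The two marginals of $K_k(x,x';\uarg)$
are $P_k(x,\uarg)-\chi\epsilon_\nu\nu_k$ and
$P_k(x',\uarg)-\chi\epsilon_\nu\nu_k$. Subtracting them gives
$K_k\Delta f=\Delta P_kf$. Since $P_kV\le(1+b_V)V$, the integrals are finite and
$P_kf/V$ is again bounded, so (i) follows by iteration.

The same marginals, together with $U\ge0$ and the drift inequality, give
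\begin{align*}
  K_kL(x,x')&\le P_kU(x)+P_kU(x')+B-\chi\epsilon_\nu B\\
  &\le L(x,x')-\frac{g(x,x')}{\epsilon_b}
     +\frac{b_V}{a}\big(\ind_C(x)+\ind_C(x')-2\chi\big).
\end{align*}
The last term vanishes unless exactly one of $x,x'$ lies outside $C$, in which
case it equals $b_V/a$. At the point outside $C$ we have
$b_V\le(1-\epsilon_b)\phi\circ V$, and hence
$b_V/a\le(\epsilon_b^{-1}-1)g(x,x')$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first deduce part (i) from Lemma \ref{lem:comparison}, which is proved
immediately afterwards. The comparison of constants comes last.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By homogeneity, assume $|f|\le W$. Then $f/V$ is bounded, because
$\Psi_1(1)W\le1+\phi\circ V/\phi(1)$. The Young property gives
$\Psi_1(r(n))|\Delta f|\le2r(n)+g$, so by Lemma \ref{lem:coupling}(i),
\begin{equation}
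  \sum_{n\ge0}\Psi_1\big(r(n)\big)|\Delta P^{(n)}f|
  \le2\sum_{n\ge0}r(n)K^{(n)}1+\sum_{n\ge0}K^{(n)}g.
  \label{eq:split}
\end{equation}
By Lemma \ref{lem:coupling}(ii), $K^{(n)}g\le K^{(n)}L-K^{(n+1)}L$, so the last sum
is at most $L$.

Next, two applications of \eqref{eq:concave} and the assumption $\psi(AB)\le2A$
yield
\[
  \psi(AL)\le\psi(AB)+A(g-2)\le Ag.
\]
Therefore $K_k(AL)\le AL-\psi(AL)$ on all of $\X^2$, and Lemma
\ref{lem:comparison} gives $\sum_nr(n)K^{(n)}1\le AL$. The right side of
\eqref{eq:split} at $(x,x')$ is thus at most
\[
  \frac{2A+1}{a}\Big(V(x)+V(x')-2+\frac{2b_V}{\epsilon_\nu}\Big)
  \le c_A\big(V(x)+V(x')-1\big).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:comparison}
Let $(K_k)_{k\ge1}$ be any sub-Markov kernels on a measurable space, and let $F$
be a measurable function with values in $(0,\infty)$ such that
$K_kF\le F-\psi\circ F$ for all $k$. Then
\[
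  \sum_{n\ge0}r(n)K^{(n)}1\le F.
\]
\end{lemma}

\begin{proof}
We bound the sum over $0\le n\le N$ by induction on $N$, for all such sequences
of kernels at once. For $N=-1$ the sum is empty. Let $N\ge0$ and fix a point $z$.
The numbers $K^{(n)}1(z)$ are non-increasing and start at $1$, so there is a
random variable $T\in\{0,\ldots,N\}$ with $\P(T\ge n)=K^{(n)}1(z)$ for $n\le N$. Put
\[
  S\defeq\sum_{n=0}^Tr(n),\qquad
  u\defeq\E S=\sum_{n=0}^Nr(n)K^{(n)}1(z),\qquad
  v\defeq F(z).
\]
We must show that $u\le v$. Since $r$ is non-decreasing,
$R(T)=\int_0^Tr(t)\,\ud t\le S$, and so $r(T)\le\psi(S)$ by \eqref{eq:ode}.
Jensen's inequality gives $\E r(T)\le\psi(u)$. Using the induction hypothesis for
$(K_{k+1})_{k\ge1}$, we obtain
\[
  u-\psi(u)\le\E\big[S-r(T)\big]
  =\sum_{n=0}^{N-1}r(n)K^{(n+1)}1(z)
  \le K_1F(z)\le v-\psi(v).
\]
In particular $v-\psi(v)\ge0$. If $u=\lambda v$ with $\lambda>1$, then
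\eqref{eq:concave} gives $\psi(u)<\lambda\psi(v)$, whence
$u-\psi(u)>\lambda(v-\psi(v))\ge v-\psi(v)$. This contradiction proves $u\le v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Define $\delta_s$ for real $s\ge0$ by the formula in the theorem. By
\eqref{eq:ode}, $\delta_s=\psi'(R(s))=r'(s)/r(s)$, and this is non-increasing with
limit zero. From \eqref{eq:trivial} we have
\begin{equation}
  \epsilon_\nu B\ge2,\qquad (1-\epsilon_\nu)M_1\ge\epsilon_\nu B\,r(1)^2.
  \label{eq:M}
\end{equation}
The ratio test shows that $c_*<\infty$, and clearly $\epsilon_\nu c_*\ge1$. Thus
$A\defeq\epsilon_\nu c_*r(1)$ is finite and $A\ge r(1)\ge1$. Because
$2b_V\le\bar b$ and $\epsilon_\nu\le1\le\bar b\,r(1)/a$,
\[
  a\,c_A\le(2A+1)\Big(1+\frac{2b_V}{\epsilon_\nu}\Big)
  =1+\frac{2b_V}{\epsilon_\nu}+2c_*r(1)(2b_V+\epsilon_\nu)\le a\,c.
\]
It remains to check that $\psi(AB)\le2A$.

Put $\eta_s\defeq2(\delta_s-1/B)_+$, and let $m\ge0$ be the number of integers
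$k\ge1$ with $\eta_k>0$. For $1\le k\le m$ we have $e^{\eta_k}\le r(1)^2$, since
$\delta_k\le\int_0^1\delta_s\,\ud s=\log r(1)$. The inequality
$e^\eta\le1+\eta e^\eta$ and \eqref{eq:M} then give
\[
  e^{\eta_k}\le1+\epsilon_\nu B\,r(1)^2(\delta_k-1/B)
  \le(1-\epsilon_\nu)(1+\delta_kM_1).
\]
Multiplying these bounds, and keeping only the terms $j>m$ of $c_*$, we get
\begin{equation}
  \exp\Big(\sum_{k\ge1}\eta_k\Big)
  \le(1-\epsilon_\nu)^m\prod_{k=1}^m(1+\delta_kM_1)\le\epsilon_\nu c_*.
  \label{eq:product}
\end{equation}

Now suppose that $\psi(AB)>2A$, and choose $t$ with $R(t)=AB$. The concave function
$\psi(y)-2y/B$ is positive at $0$ and at $AB$, hence between them. Consequently
$D\defeq r-R/B$ satisfies $r/2<D\le r$ on $[0,t]$. In particular
$r(t)\ge D(t)>A\ge r(1)$, so $t>1$. For $s\in[0,t]$ we have
$D'(s)=(\delta_s-1/B)r(s)\le\eta_sD(s)$. Since $\eta_s$ is non-increasing,
\eqref{eq:product} yields
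\[
  A<D(t)\le D(1)\exp\Big(\int_1^t\eta_s\,\ud s\Big)\le r(1)\,\epsilon_\nu c_*=A,
\]
a contradiction.
\end{proof}

\end{document}
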